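\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{problem}{Problem}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\dfn}[1]{\emph{\textbf{#1}}}

\title{An Asymptotically Optimal Approximation of Convex Cover\\ in Near-Cubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the minimum convex cover problem, a polygon $P$ with $n$ vertices, possibly with holes, is to be written as a union of as few convex polygons as possible. The best previous algorithm, by Filtser, Maimon and Yomtovyan (2026), computes an $O(\log n)$-approximation in $O(n^8)$ time, and it was not known whether a constant factor is attainable.

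We compute an $O(\log n)$-approximation in $n^3\log^{O(1)}n$ time with high probability, and in $n^5\log^{O(1)}n$ time deterministically. We then show that the logarithmic factor is optimal. Unless $\mathrm{NP}=\mathrm{ZPP}$, no polynomial-time algorithm achieves a factor of $c\log n$, for some constant $c>0$. Unless $\mathrm{P}=\mathrm{NP}$, none achieves $(\log n)^{1-\eps}$ for any fixed $\eps>0$. Both lower bounds hold for a square with congruent axis-parallel square holes.
\end{abstract}

\section{Introduction}

The \emph{Minimum Convex Cover} (MCC) problem asks for a smallest family of convex polygons whose union is a given polygon $P$. The pieces may overlap, and $P$ may have holes. The problem is NP-hard with holes~\cite{OS} and without them~\cite{CR}, and Abrahamsen~\cite{Abr} proved that it is $\exists\mathbb R$-complete.

Eidenbenz and Widmayer~\cite{EW} showed that MCC is APX-hard and gave an $O(\log n)$-approximation that runs in $O(n^{29}\log n)$ time. They round the pieces to a discrete family and apply the greedy set cover algorithm. Filtser, Maimon and Yomtovyan~\cite{FMY} brought the running time down to $O(n^8)$. They regard a greedy step as a \emph{rotten potato peeling} problem, in which one seeks a convex piece containing much of the uncovered part of $P$. They solve it by a heaviest path in a DAG attached to the visibility polygon of a vertex. Recently, Kleist and Scherzer~\cite{KS} carried the logarithmic approximation over to covers by triangles.

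Better factors are known in special cases. Browne, Kasthurirangan, Mitchell and Polishchuk~\cite{BKMP} gave a $6$-approximation for simple polygons, and this yields a factor that is linear in the number of holes~\cite{Browne}. For covering a rectilinear polygon with holes by axis-parallel rectangles, Kumar and Ramesh~\cite{KR} achieved $O(\sqrt{\log n})$. For general MCC, the gap between APX-hardness and $O(\log n)$ has remained open.

\paragraph{Our contribution.}
We improve the running time and close this gap. Throughout, $\Ot(\cdot)$ hides polylogarithmic factors.
\begin{itemize}[noitemsep]
\item An $O(\log n)$-approximation for MCC can be computed in $\Ot(n^3)$ time with high probability, and in $\Ot(n^5)$ time deterministically (Theorem~\ref{thm:alg}).
\item There is a constant $c>0$ such that MCC has no polynomial-time $c\log n$-approximation unless $\mathrm{NP}=\mathrm{ZPP}$ (Theorem~\ref{thm:tight}).
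\item For every fixed $\eps>0$, approximating MCC within $(\log n)^{1-\eps}$ is NP-hard (Theorem~\ref{thm:np}).
\end{itemize}

The algorithm keeps the greedy framework of~\cite{EW}, and the vertex-anchored DAGs of~\cite{FMY}. The new ingredient is an approximate peeling procedure whose DAG has only $\Ot(n^2)$ vertices and whose arcs are never listed. Together with sampling, it lets us avoid building the arrangement of $\Theta(n^4)$ cells on which the discretization rests. The main ingredient of the lower bounds is a reduction from covering a finite point set to covering a whole polygon. Ideas taken from elsewhere are credited where they are used.

\section{Outline of the algorithm}\label{sec:outline}

The polygon $P$ is closed, and its boundary consists of disjoint simple closed polygons. We discard vertices with a straight angle. Let $\OPT$ be the size of a minimum convex cover. Triangulating $P$ shows that $\OPT<2n$. The algorithms work on a real RAM.

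\paragraph{A discretization.}
A line is \dfn{canonical} if it passes through two vertices of $P$. The \dfn{cells} are the open faces of the arrangement of all canonical lines. There are at most $n^4$ cells, and each is contained in $P$ or disjoint from it. A convex polygon in $P$ with nonempty interior is \dfn{restricted} if its sides lie on canonical lines. (In~\cite{FMY}, only extensions of diagonals are allowed.) A restricted polygon that meets a cell contains it.

\begin{observation}\label{obs:count}
A restricted polygon has at most $n$ sides, and there are at most $n^{2n}$ restricted polygons.
\end{observation}
\begin{proof}
The line of each side contains two vertices of $P$, and no point lies on the lines of three sides of a convex polygon. So the polygon is an intersection of at most $n$ out of at most $n^2$ halfplanes.
\end{proof}

\paragraph{Anchors.}
The interior angle at a convex vertex is a cone of angle less than $\pi$. At a reflex vertex, the extensions of the two edges cut the interior angle into three such cones. We call these at most $3n$ closed, unbounded cones \dfn{anchors}. A compact convex set with nonempty interior is \dfn{anchored} at $K$ if it lies in $P\cap K$ and contains the apex of $K$.

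\begin{lemma}\label{lem:anchor}
$P$ can be covered by at most $3\,\OPT$ anchored sets.
\end{lemma}
\begin{proof}
Take an optimal cover whose pieces are maximal convex subsets of $P$. All of them have nonempty interior. It suffices to show that each piece $Q$ contains a vertex, since we can then intersect $Q$ with the anchors at that vertex.

Suppose that $Q$ contains no vertex. An edge of $P$ that meets $Q$ does so in its relative interior, so its line bounds a halfplane containing $Q$. Let $H$ be the intersection of these halfplanes. The intersection of $H$ with a small neighborhood of $Q$ is convex and its interior meets no edge, so it lies in $P$. Maximality now forces $Q=H$. Thus every side of $Q$ lies in the relative interior of an edge of $P$. Two adjacent sides then give two crossing edges, which is impossible.
\end{proof}

\paragraph{Peeling with marked points.}
Our greedy steps measure progress on a finite set of points.

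\begin{problem}[Approximate Rotten Potato Peeling]\label{prb}
We are given a multiset of $m\le n^{O(1)}$ \dfn{marked points}, each in a cell contained in $P$. Every marked point is \dfn{fresh} or \dfn{rotten}, and $w(Q)$ denotes the number of fresh points in $Q$. Given an anchor $K$, find a restricted polygon $Q'$ (or the empty set) such that $w(Q')\ge w(Q)/8$ for every $Q$ anchored at $K$.
\end{problem}

Sections~\ref{sec:round} and~\ref{sec:peel} solve this problem in $\Ot(n^2+m)$ time per query. Section~\ref{sec:greedy} shows that $\Ot(n)$ queries, on samples of size $m=\Ot(n^2)$, are enough to cover $P$.

\section{Rounding an anchored set}\label{sec:round}

Fix an anchor $K$ with apex $v$. Choose affine coordinates in which $v$ is the origin and $K$ is the positive quadrant, and apply the projective map
\[
(x,y)\mapsto(\xi,\eta)=\Big(\frac{y}{x+y},\ \frac{-1}{x+y}\Big).
\]
It maps $K\setminus\{v\}$ onto $[0,1]\times(-\infty,0)$ and preserves segments. Rays from $v$ become vertical, and halfplanes with $v$ in their interior become the regions below non-vertical lines. We work in the image, and identify a non-vertical line with a linear function of $\xi$.

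\paragraph{The ceiling.}
For $0<\xi<1$, let $f(\xi)$ be the height at which the ray with abscissa $\xi$ first meets $\partial P$. The region below the \dfn{ceiling} $f$ lies in $P$. The function $f$ is linear on $O(n)$ maximal open intervals, called \dfn{slabs}, which are separated by \dfn{breakpoints}. On each slab, $f$ follows a canonical line, the \dfn{ceiling line} of the slab. At a breakpoint $b$, the value $f(b)$ is the smaller of the two one-sided limits. The point $(b,f(b))$ is a vertex of $P$, and we call it a \dfn{corner}. The vertical lines at $0$, at $1$ and at the breakpoints are canonical.

\paragraph{Roofs.}
A \dfn{roof} is a concave function $g\le f$, with finitely many linear pieces, on an interval $(\alpha,\beta)\subseteq(0,1)$. Its \dfn{sides} are the maximal open intervals on which it is linear. Let $w(g)$ be the number of fresh points on or below the continuous extension of $g$ to $[\alpha,\beta]$.

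A side is \dfn{pinned} if it contains a breakpoint $b$ with $g(b)=f(b)$. We fix one such $b$ as its \dfn{pin}. A side is \dfn{flush} if it lies in a slab and $g=f$ on it. A roof is \dfn{tight} if each of its sides is pinned or flush.

\begin{lemma}\label{lem:tight}
For every $Q$ anchored at $K$ there is a tight roof $g$ with $w(g)\ge w(Q)$.
\end{lemma}
\begin{proof}
Let $(\alpha,\beta)$ be the projection of the interior of $Q$. The upper boundary of $Q$ over this interval is a concave function $g_0\le f$. By Zorn's lemma there is a pointwise maximal concave $g$ with $g_0\le g\le f$. For each slab meeting $(\alpha,\beta)$, the separation theorem gives a line that is at least $g$ on $(\alpha,\beta)$ and at most $f$ on the part of the slab in $(\alpha,\beta)$. By maximality, $g$ is the minimum of these lines. So $g$ is a roof, and $w(g)\ge w(Q)$.

Suppose that $g<f$ throughout a side. Since $f$ is piecewise linear, $f-g$ is then at least a positive multiple of the distance to the ends of the side. Raising the midpoint of the side slightly, with its ends fixed, gives a larger roof. Hence every side contains a point where $g=f$.

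If the side is not pinned, this point lies in a slab, and $g=f$ on the intersection of the side with that slab. The side cannot contain an end of the slab, since that end would be a pin. So the side is flush.
\end{proof}

\paragraph{Candidate lines.}
Let $\delta>0$ be small. For each canonical line through a corner, take the line itself and its two rotations about the corner by the angles $\pm\delta$ (in the original plane). The non-vertical lines among these are the \dfn{candidates} of the corner. Each corner has $O(n)$ candidates. For small $\delta$, no candidate contains a marked point.

The next lemma gives up every other part of the roof in order to round the remaining parts outwards. This alternation is due to Eidenbenz and Widmayer~\cite{EW}.

\begin{lemma}\label{lem:round}
For every tight roof $g$ and every sufficiently small $\delta$, there is a tight roof $g'$ with $w(g')\ge w(g)/2$ in which every pinned side lies on a candidate of the corner at its pin.
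\end{lemma}
\begin{proof}
Let $b_1<\dots<b_q$ be the pins of $g$, and let $\ell_1,\dots,\ell_q$ be the lines of their sides. By tightness, $g=\min(f,\ell_1,\dots,\ell_q)$. The pins cut $[\alpha,\beta]$ into $q+1$ zones, and no marked point has a pin as its abscissa. Either the even or the odd zones contain half of the points counted by $w(g)$. Call those zones \emph{kept}. Every pin borders exactly one kept zone.

If $\ell_i$ is canonical, put $\ell'_i=\ell_i$. Otherwise rotate $\ell_i$ about its corner so that it rises over the adjacent kept zone. Stop at angle $\delta$ before the next canonical line through the corner, and call the result $\ell'_i$. A moving line is never canonical. Hence it never becomes vertical, and every other corner stays strictly on the same side of it. Define $g'=\min(f,\ell'_1,\dots,\ell'_q)$ on $(\alpha,\beta)$.

We show that $g'$ is concave near every point. This is clear inside a slab, so consider a breakpoint $b$ with corner $z$.
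\begin{enumerate}
\item Suppose $b=b_i$. The other lines pass strictly above $z$, both before and after the rotations. On each side of $b$, the ceiling either jumps up or follows a canonical line through $z$, which $\ell_i$ did not cross. So $g'=\ell'_i$ near $b$.
\item Suppose $z$ is strictly above some $\ell'_i$. Then $f>\ell'_i$ near $b$, so there $g'$ is a minimum of lines.
\item Otherwise, each $\ell_i$ either passes through $z$ and was not moved, or passes strictly above $z$ both before and after its rotation. Then $g(b)=f(b)$. Since $g$ is continuous, lines of the second kind do not affect either minimum near $b$. So $g'=g$ near $b$.
\end{enumerate}
Thus $g'$ is a roof. By the first case, each $\ell'_i$ carries a side with pin $b_i$. On any other side we have $g'=f$, so that side is flush.

It remains to show that $\ell'_i\ge g$ on every kept zone. If $b_i$ borders the zone, this follows from the direction of the rotation. Otherwise let $b_j$ be the end of the zone nearer to $b_i$. The concave function $g-\ell'_i$ is zero at $b_i$ and negative at $b_j$, so it is negative on the zone. Hence $g'\ge g$ on all kept zones.
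\end{proof}

\section{Peeling rotten potatoes}\label{sec:peel}

We treat $\delta$ as an infinitesimal. Every comparison below is the sign of a polynomial of constant degree in $\tan\delta$. It takes constant time, and the computation is the same for all sufficiently small $\delta$.

\subsection{DAG construction}

A \dfn{chord} is a line $\ell$ together with a maximal open interval $(l,r)\subseteq(0,1)$ on which $\ell\le f$. Maximality implies that
\begin{equation}\label{eq:exit}
\text{if $r<1$, then $\ell>f$ immediately to the right of $r$,}
\end{equation}
and symmetrically at $l$. We use $O(n^2)$ chords of two kinds, and give each of them one or more \dfn{starting points} $a\in[l,r)$.
\begin{enumerate}[label=(\roman*)]
\item For each corner and each of its candidates, take the chord on this candidate whose interval contains the abscissa of the corner, if there is one. Its starting point is that abscissa.
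\item For each slab $(b,b')$, take the chord on its ceiling line whose interval contains the slab. Its starting points are $b$ and all right ends of chords, of either kind, that lie in $(b,b')$.
\end{enumerate}
There are $O(n^2)$ pairs of a chord and a starting point.

For each such pair, order by abscissa the fresh points that lie below $\ell$ and have abscissa in $(a,r]$. The graph $G$ has a vertex $(\ell,l,r,a,t)$ for $t=a$, and one for each $t$ that is the abscissa of the $2^j$-th of these points, $j=0,1,\dots$. The weight of this vertex is the number of fresh points below $\ell$ with abscissa in $(a,t]$. There is an arc from $(\ell,l,r,a,t)$ to $(\ell',l',r',a',t')$ if
\begin{equation}\label{eq:arc}
\operatorname{slope}(\ell)>\operatorname{slope}(\ell'),\qquad l'\le r\le a',\qquad \ell(t)\le\ell'(t).
\end{equation}
By the first condition, $G$ is a DAG. It has $\Ot(n^2)$ vertices. Let $\overline G$ be the DAG obtained in the same way after the reflection $\xi\mapsto1-\xi$.

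\subsection{The heaviest path in the DAG}

\begin{claim}\label{clm:sound}
From a path of weight $W>0$ in $G$ or $\overline G$, one can compute in $\Ot(n^2)$ time a restricted polygon containing at least $W$ fresh points.
\end{claim}
\begin{proof}
Let the path be $(\ell_i,l_i,r_i,a_i,t_i)$, $i=1,\dots,s$, and let $g=\min_i\ell_i$. For $i<s$ we have $l_{i+1}\le r_i\le a_{i+1}<r_{i+1}$. By~\eqref{eq:exit}, immediately to the right of $r_i$ we have $\ell_{i+1}\le f<\ell_i$. Together with~\eqref{eq:arc}, this shows that $\ell_i$ and $\ell_{i+1}$ cross at an abscissa $z_i$ with
\[
a_i\le t_i\le z_i\le r_i\le a_{i+1}.
\]
So the slopes decrease and the crossings occur in order. Hence the intervals $(a_i,t_i]$ are disjoint, and $g=\ell_i$ on the $i$-th of them. At least $W$ fresh points therefore lie below $g$ with abscissa in $[l_1,r_s]$. The intervals $(l_i,r_i)$ cover $(l_1,r_s)$ except for finitely many points, so $g\le f$ there.

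If $r_s$ lies inside a slab, then $\ell_s$ crosses the ceiling line of that slab upwards at $r_s$. Add this ceiling line to the minimum, and extend the domain to the end of the slab. This does not change $g$ to the left of $r_s$. Do the same at $l_1$. We obtain a roof whose two ends lie on canonical vertical lines.

In the original plane, the region below this roof is an intersection of halfplanes that lies in $P$. Let $\delta\to0$ in each halfplane. The limits are bounded by canonical lines. Since no marked point lies on a canonical line, their intersection $Q'$ contains the same marked points as before. Every interior point of $Q'$ belongs to the earlier region for small $\delta$, so $Q'\subseteq P$.
\end{proof}

\begin{claim}\label{clm:complete}
For every $Q$ anchored at $K$, one of $G,\overline G$ has a path of weight at least $w(Q)/8$.
\end{claim}
\begin{proof}
Let $g'$ be the roof given by Lemmas~\ref{lem:tight} and~\ref{lem:round}, so that $w(g')\ge w(Q)/2$. Let its $i$-th side be $(z_{i-1},z_i)$. This side is contained in one of our chords, with line $\ell_i$ and interval $(l_i,r_i)$. If the side is pinned, let $p_i$ be its pin. If it is flush, let $p_i$ be any point of the side that is not the abscissa of a marked point. In both cases $\ell_i(p_i)=f(p_i)$.

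Every point counted by $w(g')$ has abscissa in some $[z_{i-1},p_i)$ or in some $(p_i,z_i]$. By symmetry, assume that the intervals $(p_i,z_i]$ account for at least half of these points. We find a path in $G$.

For $i>1$ we have $\ell_{i-1}(p_i)>\ell_i(p_i)=f(p_i)$, and so
\[
l_i\le z_{i-1}\le r_{i-1}\le p_i .
\]
For a pinned side put $a_i=p_i$. For a flush side, let $a_i$ be the larger of $r_{i-1}$ and the left end of its slab (just the latter if $i=1$). Then $a_i$ is a starting point of the chord, $a_i\le p_i$, and $r_{i-1}\le a_i$ for $i>1$.

Let $N_i$ be the number of fresh points below $\ell_i$ with abscissa in $(a_i,z_i]$. If $N_i=0$, put $t_i=a_i$. Otherwise let $t_i$ be the abscissa of the $2^{\lfloor\log_2N_i\rfloor}$-th of them. The vertex $(\ell_i,l_i,r_i,a_i,t_i)$ has weight at least $N_i/2$. Since $t_i\le z_i$, consecutive vertices satisfy~\eqref{eq:arc}. The resulting path has weight at least $\frac12\sum_iN_i\ge w(g')/4$.
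\end{proof}

It remains to find a heaviest path without listing the arcs.

\paragraph{Counting fresh points.}
We count points in triangles by signed sums of the regions below their sides, as in~\cite{EORW}. In the original plane, choose axes so that no marked point has the same $x$-coordinate as a vertex of $P$. For each vertex $u$ of $P$, store the marked points on either side of $u$ in a range tree~\cite{BCKO}, keyed by $x$-coordinate and by slope from $u$. The trees keep counters of fresh points. Building them takes $\Ot(nm)$ time, and making a point rotten takes $\Ot(n)$ time.

If the line of a segment passes through $u$, then two range queries count the fresh points vertically below the segment, strictly or not. A weight in $G$ counts the fresh points in a triangle with two sides on lines through $v$, and a third side on a line through a vertex of $P$. So each weight takes $\Ot(1)$ time.

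\paragraph{Computing the vertices.}
The ceiling is obtained from the visibility polygon of $v$ in $O(n\log n)$ time. Each chord of kind (ii) is found by a linear scan. For kind (i), list the slopes from the corner to the endpoints of the ceiling pieces on its right, in order, and store their prefix minima. A binary search finds the first endpoint strictly below a given candidate, and this determines $r$. The left end is symmetric. After sorting the fresh points of $K$ by abscissa, each value of $t$ is found by a binary search over weights. The total time is $\Ot(n^2+m)$.

\paragraph{Dynamic programming.}
The \emph{value} of a vertex is the weight of a heaviest path ending there. By the proof of Claim~\ref{clm:sound}, it is an integer between $0$ and $m$. Process the vertices by decreasing slope, and store a vertex once all vertices of the same slope have been evaluated. By~\eqref{eq:arc}, a new vertex needs the largest value among the stored vertices for which $r\in[l',a']$ and the point $(t,\ell(t))$ is on or below $\ell'$.

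Keep a balanced tree on the possible values of $r$. At each of its nodes keep a binary trie on the values. At each trie node keep the convex hull of the corresponding points $(t,\ell(t))$. A hull supports insertions and halfplane emptiness queries in logarithmic time~\cite{Prep}. An insertion touches $O(\log^2n)$ hulls. A query descends $O(\log n)$ tries, moving to the child with the larger values whenever its hull has a point on or below $\ell'$. Thus each vertex costs $\Ot(1)$ time.

With Claims~\ref{clm:sound} and~\ref{clm:complete}, we have proved the following.

\begin{theorem}[Rotten potato peeling]\label{thm:peel}
After $\Ot(n+nm)$ preprocessing time, Problem~\ref{prb} can be solved deterministically for any anchor in $\Ot(n^2+m)$ time, and a marked point can be made rotten in $\Ot(n)$ time.
\end{theorem}

\section{Greedy set cover by sampling}\label{sec:greedy}

We first cover half of the marked points. We use the greedy algorithm with decreasing thresholds (see, e.g.,~\cite{BV}), which avoids querying every anchor after every selection.

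\begin{lemma}\label{lem:half}
Given $m$ marked points, one can find deterministically, in $\Ot(n^3+nm)$ time, at most $49\,\OPT$ restricted polygons that cover at least half of them.
\end{lemma}
\begin{proof}
Initially all points are fresh. For $\tau=m,m/2,m/4,\dots$, go through the anchors. Query each anchor repeatedly, for as long as the returned polygon contains at least $\tau$ fresh points. Each time it does, select the polygon and make its points rotten. Stop as soon as at least half of the points are rotten.

When the round with threshold $2\tau$ ends, every anchored set contains fewer than $16\tau$ fresh points. By Lemma~\ref{lem:anchor}, fewer than $48\tau\,\OPT$ points are then fresh. Hence every threshold that we use exceeds $m/(96\,\OPT)$. It follows that there are $O(\log n)$ rounds and at most $48\,\OPT+1$ selections.

A round makes one unsuccessful query per anchor, so there are $O(n\log n)$ queries in total. Finding the points in a selected polygon takes $\Ot(m)$ time. The bound now follows from Theorem~\ref{thm:peel}.
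\end{proof}

Call a cell \dfn{live} if it lies in $P$ and in no selected polygon. The selected polygons cover $P$ exactly when no cell is live. We can already obtain a deterministic algorithm. Build the arrangement in $O(n^4)$ time, mark one point in each live cell, and apply Lemma~\ref{lem:half} to the uncovered points $O(\log n)$ times. This takes $\Ot(n^5)$ time.

To go faster, we mark only a random sample of the live cells, as in element sampling for set cover~\cite{DIMV}. Put $m=\lceil Cn^2\ln n\rceil$ for a large constant $C$.

\begin{claim}\label{clm:sample}
Draw $m$ cells independently from any distribution on the live cells, mark a point in each, and apply Lemma~\ref{lem:half}. With probability at least $1-e^{-n}$, the cells covered by the returned polygons have total probability at least $1/4$.
\end{claim}
\begin{proof}
The lemma returns at most $98n$ polygons. By Observation~\ref{obs:count}, there are at most $n^{196n^2}$ possible unions. By Hoeffding's inequality, a fixed union of probability less than $1/4$ contains half of the sample with probability at most $e^{-m/8}$. Take a union bound.
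\end{proof}

\paragraph{Sampling live cells.}
A \dfn{flag} consists of a directed canonical line $\lambda$, one of its two sides, and a canonical line $\lambda'$ that crosses it. The cell of the flag lies on the given side of the arrangement edge that leaves $\lambda\cap\lambda'$ along $\lambda$. A flag is live if its cell is live. There are at most $n^4$ triples $(\lambda,\text{side},\lambda')$. Every edge of a live cell gives a live flag, so the total complexity of the live cells is at most proportional to the number of live flags.

The algorithm works in phases, each of which selects $O(n)$ polygons. There will be $O(\log n)$ phases. A phase proceeds as follows.
\begin{enumerate}
\item For each canonical line and each side, compute the sorted list of maximal intervals that are bordered on this side by live cells. To do so, intersect the line with $P$, and intersect it with each selected polygon by binary search. This takes $\Ot(n)$ time per line. If all lists are empty, stop.
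\item Draw $8nm$ uniformly random triples, and use the lists to test each for being a live flag in $O(\log n)$ time. If at least $m$ are live, take the cells of the first $m$ as the sample.
\item Otherwise, merge the two lists of each line, and compute the subdivision formed by the resulting segments with a plane sweep~\cite{BCKO}. Its edges are the edges of the live cells. Draw $m$ live cells uniformly and independently as the sample.
\item Mark a point in each sampled cell, and select the polygons given by Lemma~\ref{lem:half}.
\end{enumerate}

If more than $n^3$ flags are live, each draw in Step 2 succeeds with probability more than $1/n$. By the Chernoff bound, Step 3 is then reached with probability at most $e^{-m}$. If at most $n^3$ flags are live, the sweep takes $\Ot(n^3)$ time.

In Step 4 we need a point in the cell of a flag. Move from $\lambda\cap\lambda'$ along $\lambda$ halfway to the next crossing. Then move perpendicularly, to the given side, halfway to the next canonical line. Each move takes $O(n\log n)$ time, by a binary search in the presorted list of lines through each vertex. So a phase takes $\Ot(n^3+nm)=\Ot(n^3)$ time.

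By Claim~\ref{clm:sample}, with high probability every phase removes a quarter of the live flags or a quarter of the live cells. Both numbers start at no more than $n^4$, never increase, and reach zero together. So $O(\log n)$ phases suffice, and each selects $O(\OPT)$ polygons.

\begin{theorem}\label{thm:alg}
Let $P$ be a polygon with $n$ vertices, possibly with holes. A randomized algorithm computes a convex cover of $P$, and with probability $1-e^{-\Omega(n)}$ it takes $\Ot(n^3)$ time and uses $O(\OPT\log n)$ pieces. A cover with $O(\OPT\log n)$ pieces can be computed deterministically in $\Ot(n^5)$ time.
\end{theorem}

\section{Hardness of approximation}

Let $B,R\subseteq\{0,\dots,N-1\}^2$ be disjoint sets of \dfn{blue} and \dfn{red} points, with $B\ne\emptyset$. Let $\kappa(B,R)$ be the least number of convex sets that avoid $R$ and together cover $B$. This is a \emph{class cover} problem, of the kind studied for boxes in~\cite{Bereg}. We reduce it to MCC and then prove two lower bounds for it.

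\subsection{From points to polygons}

Turning the red points into small holes is not enough, since covering the rest of the polygon could cost far more than $\kappa$. We therefore place many copies of the instance so that they share a few long background strips. Further holes prevent a piece from serving two copies. The layout uses Behrend's construction~\cite{Behrend}, which has been used before to block segments at their midpoints~\cite{Mat}.

\begin{lemma}\label{lem:polygon}
Given $B$ and $R$, one can construct in $N^{O(1)}$ time an integer $t$ and a square $P$ with congruent axis-parallel square holes such that
\[
t\,\kappa(B,R)\le\OPT(P)\le t\,(\kappa(B,R)+1).
\]
\end{lemma}
\begin{proof}
\emph{Offsets.} Put $q=2N+1$, and define
\[
G_1=B\cup R\cup\Big\{\frac{b+b'}2: b,b'\in B\Big\},\qquad
G_2=B\cup R\cup\Big\{\frac{(q-1)b+b'}q: b,b'\in B\Big\}.
\]
If $b\ne b'$, then $((q-1)b+b')/q\notin\frac12\mathbb Z^2$. Hence $G_1\cap G_2=B\cup R$.

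Let $G=G_1\cup G_2$ and $N'=2qN$. Scale by $2q$, so that $G\subseteq\{0,\dots,N'-1\}^2$, and apply the invertible linear map $(x,y)\mapsto(x+N'y,\ N'^2(y+N'x))$. This preserves $\kappa$ and convex combinations, and we keep the same names for the images. Now $G$ consists of integer points in $[0,D)^2$, where $D=N'^4$. Each coordinate is injective on $G$. The $x$-coordinates are less than $N'^2$, and the $y$-coordinates are multiples of $N'^2$. Therefore, for $g_1,g_2,g_3\in G$,
\begin{equation}\label{eq:generic}
x(g_1)+y(g_2)=x(g_3)+y(g_3)\quad\Longrightarrow\quad g_1=g_2=g_3 .
\end{equation}

\emph{Positions.} Put $r=42q^4|G|$ and $T=3q^3r^5$, and let
\[
Z=\big\{u_1+qr\,u_2+(qr)^2u_3+(qr)^3\|u\|^2 : u\in\{0,\dots,r-1\}^3\big\}\subseteq[0,T].
\]
Then $|Z|=r^3$. For $j\in\{2,q\}$, the equation $(j-1)z+z'=jz''$ has no solution in $Z$ with $z\ne z'$. Indeed, there are no carries from the three lowest digits in base $qr$. So the equation holds both for the vectors $u$ and for their squared norms, and strict convexity gives $u=u'$.

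Write $[z,g]=8qD\,z+g$. For each $z\in Z^2$, place a copy $\{[z,g]:g\in B\cup R\}$ of the instance. There are $t=r^6$ copies. For all distinct $z,z'\in Z^2$ and all $b,b'\in B$, add the \emph{blocker}
\[
(1-\theta)[z,b]+\theta[z',b'],\qquad\text{where $\theta=1/q$ if $y(z)=y(z')$, and $\theta=1/2$ otherwise.}
\]
Let $Y$ consist of the points of the copies and the blockers. Each point of $Y$ is an integer point $[z,g]$, with $z\in\frac1{2q}\mathbb Z^2\cap[0,T]^2$ and $g\in G$. By the property of $Z$, a blocker with $\theta=1/q$ has $x(z)\notin Z$, and a blocker with $\theta=1/2$ has $y(z)\notin Z$. So no blocker belongs to a copy, and for every $[z,g]\in Y$,
\begin{equation}\label{eq:rows}
x(z)\in Z\Rightarrow g\in G_1,\qquad y(z)\in Z\Rightarrow g\in G_2 .
\end{equation}

\emph{Holes.} Let $V_1,V_2,V_3$ be the sets of values of $x$, $y$ and $x+y$ on $Y$. A \emph{triple point} is a point with $x\in V_1$, $y\in V_2$ and $x+y\in V_3$. Every point of $Y$ is a triple point. Reducing modulo $4D$ and using~\eqref{eq:generic}, we see that every triple point has the form $[z,g]$, with $z\in\frac1{2q}\mathbb Z^2$ and $g\in G$. If moreover $z\in Z^2$, then~\eqref{eq:rows} gives $g\in G_1\cap G_2=B\cup R$.

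Put $\gamma=1/(8D)$. To obtain $P$, start with the square $[-1,\,8qDT+D+1]^2$. Remove the open square of side $2\gamma$ centered at each triple point, except at the blue points of the copies. There are at most $|V_1||V_2|=N^{O(1)}$ holes.

\emph{Lower bound.} A convex subset of $P$ avoids all blockers, so it contains blue points of at most one copy. It also avoids the red points of that copy. Hence each copy needs $\kappa$ pieces of its own.

\emph{Upper bound.} Consider three families of open bands: $|x-c|<\gamma$ for $c\in V_1$, $|y-c|<\gamma$ for $c\in V_2$, and $|x+y-c|<2\gamma$ for $c\in V_3$. Each family covers all the holes. Removing the $i$-th family from the outer square thus leaves at most $|V_i|+1$ convex polygons, all contained in $P$. Over the three families, their number is at most
\[
(8qT+3)|G|+3\le 14qT|G|=t .
\]
A point of $P$ that they miss lies in one band of each family. The three values of $c$ are integers and $4\gamma<1$, so the point lies in the square of side $2\gamma$ around a triple point. This triple point is a blue point of a copy.

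Finally, take $\kappa$ convex sets that cover $B$ and avoid $R$, and replace each by the convex hull of its blue points. Such a hull has integer vertices in $[0,D)^2$, so every integer point outside it is at $L_\infty$-distance at least $1/(2D)>2\gamma$ from it. Place these hulls in every copy, and enlarge them by $[-\gamma,\gamma]^2$. The only holes near a copy are at its red points, so the enlarged hulls lie in $P$. These $t\kappa$ pieces complete the cover.
\end{proof}

\subsection{A reduction from set cover}

Let $\Gamma=\{0,\dots,L-1\}\times\{0,\dots,sL-1\}$. Let $\Lambda$ be the set of lines $y=ax+b$ with $a\in\{1,\dots,s\}$ and integer $|b|<sL$. By bending these lines slightly, we can make a convex set select any prescribed subset of the grid points on a line.

\begin{lemma}\label{lem:bend}
Let sets $X_\lambda\subseteq\Gamma\cap\lambda$, $\lambda\in\Lambda$, with union $\Gamma$ be given. In $(sL)^{O(1)}$ time one can construct sets $B,R$, with $N=(sL)^{O(1)}$, and identify $B$ with $\Gamma$ so that:
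\begin{enumerate}[label=(\alph*),noitemsep]
\item the convex hull of each $X_\lambda$ avoids $R$;
\item in a convex set that avoids $R$, the blue points lie in one $X_\lambda$ or number at most $s^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\Theta=2sL^2$ and $M=2\Theta L^2$. The blue point of $p=(x,y)\in\Gamma$ is $\hat p=(x,My+x^2)$. For each pair of distinct $p,p'\in\Gamma$ that lie in no common $X_\lambda$, add the red point
\[
h=(1-1/\Theta)\,\hat p+\hat p'/\Theta .
\]
If both points lie on some $\lambda\in\Lambda$, we name them so that $p\notin X_\lambda$. At the end we scale by $\Theta$ to obtain integer points.

For (a), fix a line $\lambda:y=ax+b$ and a red point $h$ as above. Put $\rho(x,y)=y-ax-b$. On $\Gamma$, this is an integer of absolute value less than $2sL$. The affine function $\psi(x,y)=y-M(ax+b)$ takes the value $M\rho(x,y)+x^2$ at the blue point of $(x,y)$. So it takes values in $[0,L^2)$ on the hull of $X_\lambda$.

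Suppose that $p$ and $p'$ are not both on $\lambda$. Then $(\Theta-1)\rho(p)+\rho(p')$ is a nonzero integer. Hence $\psi(h)$ is a nonzero multiple of $M/\Theta=2L^2$ plus a number in $[0,L^2)$, and $h$ is outside the hull.

Suppose that both are on $\lambda$. The affine function $\psi-2x(p)\,x+x(p)^2$ takes the value $(x-x(p))^2$ at the blue point of any $(x,y)\in\Gamma\cap\lambda$. It is at least $1$ on the hull of $X_\lambda$, since $p\notin X_\lambda$. At $h$ it is less than $L^2/\Theta<1$. This proves (a). In particular, no red point is blue.

For (b), let $X\subseteq\Gamma$ correspond to the blue points of the convex set, and assume $|X|\ge2$. Any two points of $X$ lie in a common $X_\lambda$. If $X$ is collinear, it therefore lies in a single $X_\lambda$. Otherwise, for every line there is a point of $X$ off that line. It is joined to the points of $X$ on the line by lines of distinct slopes in $\{1,\dots,s\}$. So every line contains at most $s$ points of $X$. The $s$ lines of $\Lambda$ through one point of $X$ cover $X$, whence $|X|\le s^2$.
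\end{proof}

We use the following result of Dinur and Steurer~\cite{DS}. There is a constant $c_0>0$ such that, for a set cover instance of size $n_0$ and an integer $k$, it is NP-hard to distinguish $\opt\le k$ from $\opt>c_0k\log n_0$. We split each set at random among many parallel lines. Kumar, Arya and Ramesh~\cite{KAR} used randomization for the related purpose of proving hardness for abstract set systems with pairwise intersections of size at most one.

\begin{theorem}\label{thm:tight}
There is a constant $c>0$ such that, unless $\mathrm{NP}=\mathrm{ZPP}$, no deterministic polynomial-time algorithm approximates MCC within a factor of $c\log n$. The same holds for randomized algorithms unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Both statements hold for squares with congruent axis-parallel square holes.
\end{theorem}
\begin{proof}
Let the set cover instance consist of sets $A_1,\dots,A_s$ with union $U$, and put $L=100s^3|U|$. Give each $p\in\Gamma$ an independent, uniformly random type in $U$. For a line $\lambda\in\Lambda$ of slope $a$, let $X_\lambda$ consist of the points of $\Gamma\cap\lambda$ whose type is in $A_a$. Apply Lemma~\ref{lem:bend}, and write $\kappa=\kappa(B,R)$.

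Take all lines whose slopes are the indices of an optimal set cover. There are $2sL-1$ lines of each slope, so (a) gives $\kappa+1\le2sL\,\opt$.

For the converse, fix $\mathcal C\subseteq\Lambda$ with $|\mathcal C|\le sL\,\opt/4$. A line contains at most $L$ of the $sL^2$ grid points. So at least $3/4$ of the grid points lie on fewer than $\opt$ lines of $\mathcal C$. For such a point, the sets indexed by the slopes of these lines miss some element of $U$. Hence the point is outside $\bigcup_{\lambda\in\mathcal C}X_\lambda$ with probability at least $1/|U|$, independently of the other points.

The expected number of missed points is thus at least $75s^4L$. By the Chernoff bound, more than $37s^4L$ points are missed, except with probability $e^{-9s^4L}$. There are at most $2^{2s^2L}$ choices of $\mathcal C$. So with probability at least $0.99$ this holds for all of them.

In that event, consider at most $sL\,\opt/4$ convex sets that avoid $R$. Those whose blue points lie in a single $X_\lambda$ miss more than $37s^4L$ points. By (b) and $\opt\le s$, the others contain at most $s^4L/4$ blue points in total. Hence $\kappa>sL\,\opt/4$.

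Lemma~\ref{lem:polygon} now gives a polygon with $n\le n_0^{O(1)}$ vertices such that
\[
\tfrac14\,tsL\,\opt<\OPT(P)\le2\,tsL\,\opt .
\]
The right inequality always holds, and the left one holds with probability at least $0.99$. For small $c$ we have $c\log n\le(c_0/8)\log n_0$. A $c\log n$-approximation would then decide the gap problem with bounded error. If it is deterministic, it never errs when $\opt\le k$. This gives $\mathrm{NP}\subseteq\mathrm{coRP}$, and hence $\mathrm{NP}=\mathrm{ZPP}$.
\end{proof}

\subsection{A deterministic reduction}

A \dfn{label cover} instance consists of a bipartite multigraph with edge set $E$, an alphabet $\Sigma$, and a nonempty set of admissible label pairs for each edge. A labeling of the vertices satisfies an edge if it gives its endpoints an admissible pair.

We use the following result of Dinur and Steurer~\cite[Section~6]{DS}, which builds on~\cite{MR}. For every fixed $\eps>0$ there is a polynomial-time reduction from 3SAT formulas of size $n_0$ to label cover with $|\Sigma|\le\exp((\log n_0)^{\eps/2})$. If the formula is satisfiable, some labeling satisfies all edges. If not, no labeling satisfies more than a $(\log n_0)^{-3}$ fraction of them.

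Our reduction is in the style of Lund and Yannakakis~\cite{LY}. Its geometry is inspired by the rectangles that Pach and Tardos~\cite{PT} used for lower bounds on $\eps$-nets. Put $h=\lceil\log_2n_0\rceil$, $[h]=\{1,\dots,h\}$ and $d=\lceil8\ln|\Sigma|\rceil$. We first need a standard disperser.

\begin{claim}\label{clm:disperser}
In polynomial time one can assign to each $a\in\Sigma$ a set $F(a)\subseteq[h]$ of size at most $d$, so that every $I\subseteq[h]$ with $|I|\ge h/8$ is disjoint from $F(a)$ for at most $h+1$ labels $a$.
\end{claim}
\begin{proof}
Form each $F(a)$ by $d$ independent uniform draws, and let $\beta(I)$ count the labels with $F(a)\cap I=\emptyset$. If $|I|\ge h/8$, each label is counted with probability at most $(7/8)^d\le1/|\Sigma|$. So $\mathbb E\,2^{\beta(I)}\le e$. The sum of $2^{\beta(I)}$ over these sets $I$ thus has expectation less than $2^{h+2}$. The method of conditional expectations finds an outcome where the sum is below this bound, in time polynomial in $2^h$ and $|\Sigma|$.
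\end{proof}

\paragraph{Words and boxes.}
Encode the edges by strings of $\nu=\lceil\log_2|E|\rceil$ bits, and put $\mu=2h+\nu$. Divide the positions $1,\dots,\mu$ into a first block of length $h$, a middle part of length $\nu$, and a last block of length $h$. A \dfn{word} is a pair $x,y\in\{0,1\}^\mu$ in which the middle part of $y$ encodes an edge $e$, and the middle part of $x$ encodes an edge $e'$.

A position $i$ in either block is \dfn{active} if $x_i=y_i=0$. The \dfn{box} of the word at an active position $i$ consists of all words with the same $x_1,\dots,x_i$ and the same $y_i,\dots,y_\mu$. A box in the first block determines $e$, and a box in the last block determines $e'$. For each position and each edge there are exactly $2^{2h-1}$ boxes.

Let $I,I'\subseteq[h]$ be the sets of active positions in the two blocks, each block being numbered from $1$. Let $u$ be the left endpoint of $e$, and $u'$ the right endpoint of $e'$. The word is \dfn{blue} if there is an edge between $u$ and $u'$ such that each of its admissible pairs $(a,a')$ satisfies $F(a)\cap I\ne\emptyset$ or $F(a')\cap I'\ne\emptyset$. Every blue word lies in a box.

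Map a word to the point $\big(2\sum_jx_j3^{\mu-j},\ 2\sum_jy_j3^{j-1}\big)$. Let $B$ be the image of the blue words. Let $R$ consist of the midpoints of the pairs of blue words that share no box. All coordinates are less than $3^\mu=n_0^{O(1)}$.

\begin{claim}\label{clm:boxes}
$B\cap R=\emptyset$, and $\kappa(B,R)$ is the least number of boxes that cover the blue words.
\end{claim}
\begin{proof}
The ternary digits of the midpoint of $(x,y)$ and $(x',y')$ are $x_j+x'_j$ and $y_j+y'_j$. For distinct words, one of these digits is $1$, so the midpoint is not blue. A box prescribes leading digits of both coordinates, each equal to $0$ or $2$, and so defines a rectangle. A midpoint lies in this rectangle only if both words belong to the box. Thus these rectangles avoid $R$.

Conversely, let $X$ be the set of blue words in a convex set that avoids $R$, and assume $|X|\ge2$. Any two words of $X$ share a box. Let $j$ be the first position at which their strings $x$ are not all equal, with $j=\infty$ if there is none. Let $j'$ be the last position at which their strings $y$ are not all equal, with $j'=0$ if there is none.

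For any two nonconstant binary functions on a set, some pair of elements is separated by both. So two distinct words of $X$ differ both in $x_j$ and in $y_{j'}$, as far as these positions exist. Their common box has a position $i$ with $j'<i<j$, and therefore contains all of $X$.
\end{proof}

\begin{claim}\label{clm:gap}
If the formula is satisfiable, then $\kappa\le d|E|4^h$. If it is not, and $n_0$ is large, then $\kappa>h|E|4^h/100$.
\end{claim}
\begin{proof}
Suppose that a labeling satisfies all edges. For each edge, let $a$ and $a'$ be the labels of its left and right endpoints. Take all boxes of this edge at the positions $F(a)$ of the first block, and at the positions $F(a')$ of the last block. These are at most $d|E|4^h$ boxes, and by definition they cover the blue words.

Now suppose that at most $h|E|4^h/100$ \emph{chosen} boxes cover the blue words. A \emph{state} $\sigma$ consists of the first block of $x$ and the last block of $y$. Given $\sigma$ and $e$, we fill in the first block of $y$, for $i=h,\dots,1$. The bits $x_1,\dots,x_{i-1}$ and $y_{i+1},\dots,y_\mu$ are already known, and they specify one box at position $i$. Call $i$ \emph{blocked} if this box is chosen. Set $y_i=1-x_i$ if $i$ is blocked, and $y_i=x_i$ otherwise. Then $i$ is active exactly when $x_i=0$ and $i$ is not blocked. Let $I(e,\sigma)$ be the set of active positions.

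Symmetrically, given $\sigma$ and $e'$, fill in the last block of $x$ in increasing order, and let $I'(e',\sigma)$ be its set of active positions. For any $e,e',\sigma$, the resulting word lies in no chosen box, so it is not blue.

Take $e=e'$ and $\sigma$ uniformly at random. The step at position $i$ of the first block maps the bits $(x_1,\dots,x_i,y_{i+1},\dots,y_\mu)$ bijectively to $(x_1,\dots,x_{i-1},y_i,\dots,y_\mu)$, and likewise in the last block. By induction, the box examined at each position is uniform among the $|E|2^{2h-1}$ boxes at that position. So the expected number of blocked positions is at most $h/50$. By Markov's inequality, fewer than $h/8$ positions are blocked with probability at least $0.84$. Also, both halves of $\sigma$ have at least $h/4$ zeros with probability at least $1-2e^{-h/8}$.

Hence, for large $h$, there is a state $\sigma$ for which at least half of the edges $e$ satisfy $|I(e,\sigma)|\ge h/8$ and $|I'(e,\sigma)|\ge h/8$. Fix this state, and call these edges \emph{good}.

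For each endpoint $u$ of a good edge, fix a good edge $e_u$ at $u$. If $u$ is a left vertex, let $\Sigma_u$ consist of the labels $a$ with $F(a)\cap I(e_u,\sigma)=\emptyset$. If $u$ is a right vertex, use $I'$ instead. By Claim~\ref{clm:disperser}, $|\Sigma_u|\le h+1$.

For a good edge $uu'$, the word obtained from $e_u,e_{u'},\sigma$ is not blue. So $\Sigma_u\times\Sigma_{u'}$ contains an admissible pair of this edge. Labeling each such vertex $u$ uniformly from $\Sigma_u$ satisfies, in expectation, at least a $1/(2(h+1)^2)$ fraction of all edges. For large $n_0$ this exceeds $(\log n_0)^{-3}$, so the formula is satisfiable.
\end{proof}

By Claim~\ref{clm:gap} and Lemma~\ref{lem:polygon}, we obtain a gap of $h/(200d)=\Omega(h^{1-\eps/2})$ for a polygon with $\log n=O(h)$. This proves the following theorem.

\begin{theorem}\label{thm:np}
For every fixed $\eps>0$, it is NP-hard to approximate MCC within a factor of $(\log n)^{1-\eps}$, even for squares with congruent axis-parallel square holes.
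\end{theorem}

\section{Conclusion}

Unless $\mathrm{NP}=\mathrm{ZPP}$, the best polynomial-time approximation factor for convex cover in polygons with holes is $\Theta(\log n)$. A factor of this order can be attained in near-cubic randomized time. In particular, the constant factor known for simple polygons does not extend to polygons with holes unless $\mathrm P=\mathrm{NP}$.

Under the assumption $\mathrm P\ne\mathrm{NP}$ alone, our lower bound is $(\log n)^{1-\eps}$ rather than $\Omega(\log n)$, and we have not determined the constant in front of the logarithm. We also do not know whether the running time can be made near-quadratic, or whether a factor of $O(\log\OPT)$ is possible.

\begin{thebibliography}{99}\small
\bibitem{Abr} M.~Abrahamsen. Covering polygons is even harder. \emph{FOCS}, 2021.
\bibitem{BV} A.~Badanidiyuru and J.~Vondr\'ak. Fast algorithms for maximizing submodular functions. \emph{SODA}, 2014.
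\bibitem{Behrend} F.~A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Natl. Acad. Sci. USA} 32, 1946.
\bibitem{Bereg} S.~Bereg, S.~Cabello, J.~M. D\'iaz-B\'a\~nez, P.~P\'erez-Lantero, C.~Seara, and I.~Ventura. The class cover problem with boxes. \emph{Comput. Geom.} 45, 2012.
\bibitem{BCKO} M.~de Berg, O.~Cheong, M.~van Kreveld, and M.~Overmars. \emph{Computational Geometry: Algorithms and Applications}. Springer, 3rd edition, 2008.
\bibitem{Browne} R.~Browne. An overview of minimum convex cover and maximum hidden set. arXiv:2403.01354, 2024.
\bibitem{BKMP} R.~Browne, P.~N. Kasthurirangan, J.~S.~B. Mitchell, and V.~Polishchuk. Constant-factor approximation algorithms for convex cover and hidden set in a simple polygon. \emph{FOCS}, 2023.
\bibitem{CR} J.~C. Culberson and R.~A. Reckhow. Covering polygons is hard. \emph{J. Algorithms} 17, 1994.
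\bibitem{DIMV} E.~D. Demaine, P.~Indyk, S.~Mahabadi, and A.~Vakilian. On streaming and communication complexity of the set cover problem. \emph{DISC}, 2014.
\bibitem{DS} I.~Dinur and D.~Steurer. Analytical approach to parallel repetition. \emph{STOC}, 2014. Full version: arXiv:1305.1979.
\bibitem{EW} S.~Eidenbenz and P.~Widmayer. An approximation algorithm for minimum convex cover with logarithmic performance guarantee. \emph{SIAM J. Comput.} 32, 2003.
\bibitem{EORW} D.~Eppstein, M.~Overmars, G.~Rote, and G.~Woeginger. Finding minimum area $k$-gons. \emph{Discrete Comput. Geom.} 7, 1992.
\bibitem{FMY} O.~Filtser, T.~Maimon, and O.~Yomtovyan. Peeling rotten potatoes for a faster approximation of convex cover. arXiv:2604.17983, 2026.
\bibitem{KS} L.~Kleist and L.~Scherzer. Triangle covers of polygons: Approximation algorithms and complexity. arXiv:2610.23634, 2026.
\bibitem{KAR} V.~S.~A. Kumar, S.~Arya, and H.~Ramesh. Hardness of set cover with intersection 1. \emph{ICALP}, 2000.
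\bibitem{KR} V.~S.~A. Kumar and H.~Ramesh. Covering rectilinear polygons with axis-parallel rectangles. \emph{SIAM J. Comput.} 32, 2003.
\bibitem{LY} C.~Lund and M.~Yannakakis. On the hardness of approximating minimization problems. \emph{J. ACM} 41, 1994.
\bibitem{Mat} J.~Matou\v{s}ek. Blocking visibility for points in general position. \emph{Discrete Comput. Geom.} 42, 2009.
\bibitem{MR} D.~Moshkovitz and R.~Raz. Two-query PCP with subconstant error. \emph{J. ACM} 57, 2010.
\bibitem{OS} J.~O'Rourke and K.~J. Supowit. Some NP-hard polygon decomposition problems. \emph{IEEE Trans. Inform. Theory} 29, 1983.
\bibitem{PT} J.~Pach and G.~Tardos. Tight lower bounds for the size of epsilon-nets. \emph{J. Amer. Math. Soc.} 26, 2013.
\bibitem{Prep} F.~P. Preparata. An optimal real-time algorithm for planar convex hulls. \emph{Commun. ACM} 22, 1979.
\end{thebibliography}

\end{document}
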